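\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\renewcommand\P{\mathbb P}
\newcommand\R{\mathcal R}
\newcommand\M{\mathcal M}
\newcommand\wa{\widehat\alpha}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{On the symbolic Rees algebras of reflection arrangements in $\mathbb{P}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deciding whether the symbolic Rees algebra of a given ideal is Noetherian is a classical problem, which is hard already for points in the plane. The singular points of complex reflection arrangements are basic test cases in the theory of symbolic powers. Nagel and Seceleanu proved that the algebra is Noetherian for the Fermat arrangements.

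We settle the problem for all complex reflection groups of rank three. The algebra fails to be Noetherian exactly for the Klein arrangement, for the extended Hesse arrangement, and for the full monomial arrangements of order $n=3$ and $n\geq 5$. In particular it is Noetherian for the Wiman arrangement. The proofs rely on ruled surfaces, on explicit invariant curves, and on B\'ezout's Theorem applied to a logarithmic derivation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The plane curves with assigned multiplicity at a finite set of points can be collected, for all degrees and all multiplicities at once, into a single ring. When this ring is finitely generated, a finite list of curves solves all these interpolation problems. Nagata's solution of Hilbert's fourteenth problem \cite{Na} shows that such a list need not exist.

We first recall the objects involved. The ground field is $\C$ throughout.

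\begin{definition}
Let $Z\subset\P^2$ be a finite set, with ideal $I\subset\C[x_0,x_1,x_2]$. The $m$-th \emph{symbolic power} of $I$ is $I^{(m)}=\bigcap_{P\in Z}I(P)^m$. The \emph{symbolic Rees algebra} and the \emph{Waldschmidt constant} of $Z$ are
\[
\R(Z)=\bigoplus_{m\geq 0}I^{(m)},\qquad
\wa(Z)=\inf\left\{\tfrac dm \;\middle|\; m\geq 1,\ (I^{(m)})_d\neq 0\right\}.
\]
Being positively graded, $\R(Z)$ is Noetherian if and only if it is a finitely generated $\C$-algebra.
\end{definition}

The question of when symbolic Rees algebras are Noetherian was raised for prime ideals by Cowsik \cite{Co}, and Roberts \cite{Ro} derived a counterexample from Nagata's work. The survey \cite{GS} describes the subject. Nagata's points are general, and his method says nothing about a prescribed configuration.

Among prescribed configurations, much attention has gone to those coming from a finite complex reflection group $G\subset \mathrm{GL}_3(\C)$. The mirrors of $G$ form a line arrangement in $\P^2$, and $Z$ is the set of its singular points. Such a set gave the first example with $I^{(3)}\not\subset I^2$, see \cite{DST}. Drabkin and Seceleanu \cite{DS} later decided this containment for every reflection group. We consider the corresponding question for finite generation.

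\begin{problem}\label{problem}
For which complex reflection groups of rank three is $\R(Z)$ Noetherian?
\end{problem}

By the classification of Shephard and Todd \cite{ST}, the arrangements to be examined are the following ones.

\begin{example}\label{ex:list}
A reducible group of rank three gives a \emph{near-pencil}, in which all the lines but one are concurrent. The groups $G(n,n,3)$ with $n\geq 3$ give the \emph{Fermat arrangements}, defined by
\[
Q_n=(x_0^n-x_1^n)(x_1^n-x_2^n)(x_2^n-x_0^n).
\]
The groups $G(n,p,3)$ with $p<n$ give the \emph{full monomial arrangements} $\M_n$, defined by $x_0x_1x_2Q_n$. The arrangement of the symmetric group $S_4=G(2,2,3)$ is projectively equivalent to $\M_1$. The singular points of $\M_n$ are the $n^2+3n+3$ points whose coordinates are zero or $n$-th roots of unity.

Finally, the groups $G_{23},\ldots,G_{27}$ give, in this order, the \emph{icosahedral}, \emph{Klein}, \emph{Hesse}, \emph{extended Hesse} and \emph{Wiman} arrangements.
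\end{example}

Nagel and Seceleanu \cite{NS} proved that $\R(Z)$ is Noetherian for the Fermat arrangements. Bauer, Di Rocco, Harbourne, Huizenga, Seceleanu and Szemberg \cite{BDHHSS} studied invariant curves on the blow-up of $Z$. They proved that $\wa(Z)=27/2$ for the Wiman arrangement and conjectured that $\wa(Z)=13/2$ for the Klein arrangement. With the same approach, Calvo \cite{Ca} obtained $\wa(Z)=11/2$ for the icosahedral arrangement. These numbers do not decide finite generation. To our knowledge, Problem \ref{problem} has remained open.

Our first result concerns the second infinite family. Adding the coordinate triangle to a Fermat arrangement changes the answer, in a way that is not monotone in $n$.

\begin{thm}\label{thm:monomial}
Let $Z$ be the singular set of $\M_n$. Then $\wa(Z)=n+\frac32$, and $\R(Z)$ is Noetherian if and only if $n\in\{1,2,4\}$.
\end{thm}

For instance, the $21$ points whose coordinates are zero or cube roots of unity have a non-Noetherian symbolic Rees algebra. The full answer to Problem \ref{problem} is the following.

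\begin{thm}\label{thm:main}
Let $Z\subset\P^2$ be the singular set of the arrangement of a complex reflection group of rank three. Then $\R(Z)$ is not Noetherian if the arrangement is
\begin{enumerate}
\item $\M_n$ with $n=3$ or $n\geq 5$,
\item the extended Hesse arrangement, or
\item the Klein arrangement.
\end{enumerate}
In all the other cases, including the Wiman arrangement, $\R(Z)$ is Noetherian.
\end{thm}

In Section \ref{sec:criterion} we reduce the problem to the semiampleness of one divisor of square zero. In Section \ref{sec:ruled} we move this divisor to a ruled surface, where the question becomes one about finite subgroups of $\PGL_2(\C)$. This proves Theorem \ref{thm:monomial} and covers the extended Hesse arrangement. In Section \ref{sec:wiman} we construct a pencil of curves of degree $360$ for the Wiman arrangement. Section \ref{sec:klein} treats the Klein arrangement and completes the proof of Theorem \ref{thm:main}.

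\section{Finite generation and a divisor of square zero}\label{sec:criterion}

Let $X$ be the blow-up of $\P^2$ at $Z$, let $H$ be the pull-back of a line, and let $E=\sum_{P\in Z}E_P$ be the exceptional divisor. Then
\[
\R(Z)=\bigoplus_{d,m\geq 0}H^0(X,dH-mE).
\]
We write $E_k$ for the sum of the exceptional curves over the $t_k$ points lying on exactly $k$ lines, and $L$ for the sum of the strict transforms of the lines. For $\M_n$ we write $E_v$ for the sum over the three coordinate points, and $E_u$ for the sum over the $n^2$ points with no zero coordinate.

Leave aside near-pencils and Fermat arrangements. In each remaining case all the lines contain the same number $M$ of points of $Z$. Thus $L$ is a disjoint union of smooth rational curves of self-intersection $1-M$. The class
\[
P_t=tH-E-\frac{M-t}{M-1}\,L
\]
is orthogonal to every component of $L$. Table \ref{table} lists the incidence data (see \cite{OT}), a rational number $\alpha<M$ such that $P_\alpha^2=0$, and a positive multiple $D$ of $P_\alpha$. For the Klein, Wiman and icosahedral arrangements, $D$ is the class studied in \cite{BDHHSS} and \cite{Ca}.

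\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|l|c|l}
 & lines & $M$ & points & $\alpha$ & $D$\\ \hline
$\M_n$ & $3n+3$ & $n+2$ & $3+n^2+3n$ & $n+\frac32$ & $2n(n+1)H-nE_v-(2n-1)E_u-2nE_2$\\
$G_{23}$ & 15 & 6 & $t_5,t_3,t_2=6,10,15$ & $\frac{11}2$ & $40H-5E_5-7E_3-8E_2$\\
$G_{24}$ & 21 & 8 & $t_4,t_3=21,28$ & $\frac{13}2$ & $28H-2E_4-5E_3$\\
$G_{25}$ & 12 & 5 & $t_4,t_2=9,12$ & $\frac{9}2$ & $12H-2E_4-3E_2$\\
$G_{26}$ & 21 & 8 & $t_5,t_4,t_2=12,9,36$ & $\frac{15}2$ & $84H-9E_5-10E_4-12E_2$\\
$G_{27}$ & 45 & 16 & $t_5,t_4,t_3=36,45,120$ & $\frac{27}2$ & $36H-E_5-2E_4-3E_3$
\end{tabular}
\medskip
\caption{The arrangements and their classes of square zero.}\label{table}
\end{table}

\begin{lemma}\label{lem:two sections}
If $D$ is nef and $h^0(mD)\geq 2$ for some $m>0$, then $D$ is semiample.
\end{lemma}
\begin{proof}
Let $A\neq 0$ be the moving part of $|mD|$. Since $D$ is nef and $D^2=0$, we have $D\cdot A=0$. As $A^2\geq 0$, the Hodge Index Theorem shows that $A$ is numerically proportional to $D$. Hence $A^2=0$ and $|A|$ has no base points. Numerical and linear equivalence agree on $X$, so $D$ is semiample.
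\end{proof}

The link between finite generation and semiampleness goes back to Zariski \cite{Za}, and was applied to symbolic algebras by Cutkosky \cite{Cu}. Here it takes the following form.

\begin{proposition}\label{pro:criterion}
The class $D$ is nef if and only if $\wa(Z)=\alpha$. If this is the case, then $\R(Z)$ is Noetherian if and only if $D$ is semiample.
\end{proposition}
\begin{proof}
Write $\alpha H-E=P_\alpha+cL$ with $c>0$, and fix an integer $a$ such that $aH-E$ is ample. Suppose that $D$ is nef. If $dH-mE$ is effective, then
\[
0\leq D\cdot(dH-mE)=(d-\alpha m)\,D\cdot H,
\]
so $\wa(Z)\geq\alpha$. For every rational $\varepsilon>0$, the class
\begin{equation}\label{eq:perturb}
(\alpha+\varepsilon a)H-(1+\varepsilon)E=\bigl(P_\alpha+\varepsilon(aH-E)\bigr)+cL
\end{equation}
is the sum of an ample class and $cL$. Therefore $\wa(Z)=\alpha$.

Suppose that $D$ is not nef. It is pseudoeffective, because $D^2=0$ and $D\cdot H>0$. In its Zariski decomposition $D=P+N$ we have $N\neq0$, so $P^2=-N^2>0$. Then $\alpha H-E$ is big and $\wa(Z)<\alpha$.

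From now on $D$ is nef. If a divisor $A$ is orthogonal to all the components of $L$, then $A+jL$ is negative on each of them for $j>0$. Hence
\begin{equation}\label{eq:fixed}
H^0(A+jL)=H^0(A)\qquad\text{for all } j\geq0.
\end{equation}

Assume that $\R(Z)$ has finitely many bihomogeneous generators, and let $x\in X\setminus L$. The bidegrees of the generators which do not vanish at $x$, as sections on $X$, span a closed rational cone. This cone contains the bidegree of every section not vanishing at $x$. By \eqref{eq:perturb} it contains $(\alpha+\varepsilon a,1+\varepsilon)$ for all $\varepsilon>0$, and so it contains $(\alpha,1)$. Taking a monomial in those generators and using \eqref{eq:fixed}, we find a member of some $|mD|$ which avoids $x$. This member has square zero, so it contains a point $x'\notin L$. The same argument applied to $x'$ shows that some multiple of $D$ has two independent sections. By Lemma \ref{lem:two sections}, $D$ is semiample.

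Conversely, assume that $D$ is semiample. The class
\[
P_M=MH-E=P_\alpha+(M-\alpha)H+cL
\]
is big, is zero on the components of $L$, and is positive on all other curves. The components of $L$ can be contracted to quotient singularities of a projective surface \cite{Ar}. There $P_M$ becomes ample by Nakai's criterion, so $P_M$ is semiample.

The algebra $\R(Z)$ is the sum of the two subalgebras supported in the cones $\alpha m\leq d\leq Mm$ and $d\geq Mm$. By \eqref{eq:fixed}, for $e$ sufficiently divisible they have the Veronese subalgebras
\[
\bigoplus_{i,j\geq0}H^0(ieP_\alpha+jeP_M)\qquad\text{and}\qquad\bigoplus_{i,j\geq0}H^0(ieP_M+jeH).
\]
The section ring of finitely many semiample divisors is finitely generated (\cite{Za}, \cite[Lemma 2.8]{HK}). Each of our two subalgebras is a domain which is integral over its Veronese subalgebra, with a finite extension of fraction fields. So both are finitely generated, and so is $\R(Z)$.
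\end{proof}

Symmetry gives a simple sufficient condition for semiampleness.

\begin{lemma}\label{lem:RR}
Let $G\subset\PGL_3(\C)$ be a finite group preserving the arrangement. For $P\in Z$, let $r_P$ be the order of the subgroup which fixes $P$ and acts by scalars on its tangent plane. If $D$ is nef and
\[
\Bigl(-K_X+\sum_{P\in Z}(r_P-1)E_P\Bigr)\cdot D>0,
\]
then $D$ is semiample.
\end{lemma}
\begin{proof}
Let $Y=X/G$. A multiple of $D$ is the pull-back of a nef Cartier divisor $D_Y$ with $D_Y^2=0$. The ramification divisor of $X\to Y$ contains $\sum(r_P-1)E_P$, hence $K_Y\cdot D_Y<0$. On a resolution of $Y$ we have $h^2(mD_Y)=0$, because $(K-mD_Y)\cdot D_Y<0$. By Riemann--Roch, $h^0(mD_Y)$ is unbounded, and Lemma \ref{lem:two sections} applies.
\end{proof}

\begin{corollary}\label{cor:easy}
For the icosahedral and the Hesse arrangements, $\R(Z)$ is Noetherian.
\end{corollary}
\begin{proof}
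In the icosahedral case $\wa(Z)=11/2$ by \cite{Ca}, so $D$ is nef. At the double points the product of the two reflections acts as $-1$, and $(-K_X+E_2)\cdot D=-100+120>0$.

In the Hesse case consider the nine harmonic polars, which are the additional lines of the extended Hesse arrangement. Each contains four double points and no quadruple point. Their strict transforms are orthogonal to $D$ and have sum $L'=9H-3E_2$. Since $6D=3L+4L'$, the class $D$ is nef. The two reflections of order three at a double point generate a group containing a scalar of order three, and $(-K_X+2E_2)\cdot D=-18+72>0$.

In both cases we conclude by Lemma \ref{lem:RR} and Proposition \ref{pro:criterion}.
\end{proof}

\section{Monomial arrangements and ruled surfaces}\label{sec:ruled}

In this section we compare $X$ with a ruled surface. The model we have in mind is Mumford's example of a nef divisor which is not semiample \cite[Chapter I, \S 10]{Ha1}.

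Let $\Pi$ be a plane with coordinates $[a,b,c]$. Consider the quadrangle whose vertices are $o=[1,1,1]$ and the three coordinate points. Its six sides are given by $abc(a-b)(b-c)(c-a)=0$, and its diagonal points are $[1,1,0]$, $[1,0,1]$ and $[0,1,1]$.

For a rational number $0<\gamma<1$, consider at $[1,1,0]$ the monomial valuation which takes the value $\gamma$ on the side $c=0$ and the value $1-\gamma$ on the side $a=b$. Permuting the coordinates gives valuations at the other two diagonal points. Let $W_\gamma$ be obtained from $\Pi$ by blowing up the four vertices and by making these three weighted blow-ups.

\begin{lemma}\label{lem:comparison}
There is an isomorphism $X/G\cong W_\gamma/S_3$ in the following cases:
\begin{enumerate}
\item the arrangement is $\M_n$, $G=G(n,1,3)$ and $\gamma=n/(n+1)$;
\item the arrangement is the extended Hesse one, $G=G_{26}$ and $\gamma=4/7$.
\end{enumerate}
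It matches $L$ with the six sides, and $E_2$ with the curves over the diagonal points.
\end{lemma}
\begin{proof}
In both cases there is an isomorphism $\P^2/G\cong\Pi/S_3$ which identifies the image of the arrangement with the image $\Lambda$ of the six sides. In case (1) it is given by $[a,b,c]=[x_0^n,x_1^n,x_2^n]$. In case (2) we use the theorem of Orlik and Solomon \cite{OS} that a Shephard group has the same discriminant as its associated Coxeter group, for suitable basic invariants. The Coxeter group associated with $G_{26}$ is $B_3=G(2,1,3)$.

The curve $\Lambda$ has a cusp, a tacnode and a node. They are the images of $o$, of the coordinate points and of the diagonal points, respectively. Both $X/G$ and $W_\gamma/S_3$ are normal surfaces with one exceptional curve over each of these three points. It is enough to check that the corresponding valuations agree.

The order of vanishing at a point of $Z$ induces the monomial valuation whose weights are the degrees of the basic invariants of the stabilizer. At the cusp these degrees are $(2,3)$ in case (1) and $(4,6)$ in case (2). At the tacnode they are $(n,2n)$ and $(3,6)$. Each time we get the last exceptional curve of the minimal embedded resolution of $\Lambda$, and the same is true for $\Pi\to\Pi/S_3$.

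At the node, the two branches have the local equations $(a-b)^2$ and $c$. Their orders at a double point of the arrangement are the orders of the corresponding reflection subgroups. These are $(2,n)$ in case (1). They are $(3,2)$ in case (2), because the cuspidal component of $\Lambda$ is the image of the twelve Hesse lines. In both cases the pair is proportional to $(2(1-\gamma),\gamma)$.
\end{proof}

Nefness and semiampleness can be tested after a finite cover. So the following result applies to the divisor on $W_\gamma$ induced by $D$.

\begin{proposition}\label{pro:ruled}
Let $\frac13<\gamma<1$ be a rational number with denominator $N$. Let $D_W$ be a $\Q$-divisor on $W_\gamma$ with $D_W^2=0$, which is orthogonal to the strict transforms of the six sides and positive on the curves over the diagonal points. Then
\begin{enumerate}
\item $D_W$ is nef;
\item $D_W$ is not semiample if $N=4$ or $N\geq 6$.
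\end{enumerate}
\end{proposition}
\begin{proof}
The conics through the four vertices define a morphism $W_\gamma\to\P^1$. It has three special fibers, each made of two sides and the curve over a diagonal point. The Cremona map $[1/a,1/b,1/c]$ takes these conics to the lines through $o$. Thus, away from the special fibers, $W_\gamma$ is isomorphic to the blow-up $\mathbb F_1$ of the new plane at $o$. The special fibers of $\mathbb F_1$ contain the three coordinate points $p_1,p_2,p_3$ of the new plane, one each.

Set
\[
\lambda=\frac{c(b-a)}{b(a-c)},\qquad \tau=\frac ca .
\]
Then $\lambda$ is a coordinate on $\P^1$, and $\tau$ is a fiber coordinate on $\mathbb F_1$ near $\lambda=0$. The point $\lambda=\tau=0$ is one of the $p_i$. The functions $\tau$ and $\lambda/\tau$ are local equations of the two sides through $[1,1,0]$. Hence our valuation at $[1,1,0]$ is the monomial valuation in $(\lambda,\tau)$ with weights $(1,\gamma)$. The other two special fibers are described in the same way.

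Let $B\to\P^1$ be a Galois cover with group $\Gamma$, branched only at the three special values and with ramification index $N$ over each. The Fermat curve of degree $N$ is such a cover. Near a point of $B$ over $\lambda=0$ write $\lambda=\sigma^N$. Modify $\mathbb F_1\times_{\P^1}B$ by $N\gamma$ elementary transformations, so that
\[
\tau'=\tau/\sigma^{N\gamma}
\]
becomes the fiber coordinate. Doing this at all the ramification points, we obtain a $\P^1$-bundle $S\to B$ with an action of $\Gamma$.

By construction, every curve of $S/\Gamma$ appears as a curve of $W_\gamma$. By Zariski's Main Theorem, the birational map $W_\gamma\to S/\Gamma$ is a morphism, and it contracts exactly the six sides. So $D_W$ is the pull-back of a $\Q$-divisor on $S/\Gamma$. The pull-back $D_S$ of the latter to $S$ has square zero and is positive on the fibers. Therefore $D_S$ is numerically a positive multiple of $-K_{S/B}$.

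(1) Suppose that $-K_{S/B}$ is not nef. Then $S$ has a section of negative self-intersection, by \cite[V.2.20 and V.2.21]{Ha2}. Such a section is unique, hence $\Gamma$-invariant, so it comes from a section $\Sigma$ of $\mathbb F_1$. If $\Sigma$ contains $p_i$, then all the elementary transformations in the corresponding fibers are centered on it, because $\gamma<1$. Otherwise none of them is. If $\Sigma$ contains $j$ of the points $p_i$, the self-intersection on $S$ is therefore
\[
|\Gamma|\,\bigl(\Sigma^2+(3-2j)\gamma\bigr).
\]
If $\Sigma^2=-1$ then $j=0$. If $\Sigma^2=1$ then $\Sigma$ is a line and $j\leq2$. In all other cases $\Sigma^2\geq3$. The number above is always positive, a contradiction.

(2) Suppose that $D_W$ is semiample. Then $D_S$ defines a fibration on $S$. A smooth fiber $C$ satisfies $C^2=K_{S/B}\cdot C=0$, so $C\to B$ is \'etale by adjunction. Choose three smooth fibers. There is a connected \'etale cover $B'\to B$ which dominates all three and is Galois over $\P^1$, say with group $\Gamma'$.

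The bundle $S\times_BB'$ has three disjoint sections, so it is $B'\times\P^1$. Every morphism $B'\to\PGL_2(\C)$ is constant. Hence $\Gamma'$ acts on the second factor through a homomorphism $\rho\colon\Gamma'\to\PGL_2(\C)$.

The group $\Gamma'$ is generated by three local monodromies with $g_1g_2g_3=1$. Each $g_i$ fixes a ramification point and multiplies the local coordinate $\sigma$ by $e^{2\pi i/N}$. It then multiplies $\tau'$ by $e^{-2\pi i\gamma}$. So $\rho(\Gamma')$ is a finite group generated by three elements of order $N$, with multipliers $e^{\pm2\pi i\gamma}$ and with product $1$.

Let $N=4$ or $N\geq6$. If $\rho(\Gamma')$ is cyclic or dihedral, the three elements have the same fixed points. Then $\pm\gamma\pm\gamma\pm\gamma$ is an integer for some choice of signs, and $N$ divides $3$, which is false. Among $A_4$, $S_4$ and $A_5$, only $S_4$ has an element of order $N$, and only for $N=4$. But a product of three $4$-cycles is an odd permutation. Thus no finite subgroup of $\PGL_2(\C)$ can occur.
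\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monomial}]
Here $\gamma=n/(n+1)$ and $N=n+1$. By Lemma \ref{lem:comparison} and Proposition \ref{pro:ruled}, the class $D$ is nef, and it is not semiample for $n=3$ or $n\geq5$. We have
\[
-K_X\cdot D=3n+n^2-2n^3,
\]
which is positive for $n=1$. The group $G(n,1,3)$ contains a scalar of order $n$ at each coordinate point. For even $n$ it also contains a scalar of order two at each double point. Since
\[
\bigl(-K_X+(n-1)E_v+E_2\bigr)\cdot D=2n^2(5-n),
\]
Lemma \ref{lem:RR} shows that $D$ is semiample for $n\in\{1,2,4\}$. The theorem follows from Proposition \ref{pro:criterion}.
\end{proof}

The case $\gamma=4/7$ gives the next statement in the same way.

\begin{corollary}\label{cor:G26}
For the extended Hesse arrangement, $\wa(Z)=15/2$ and $\R(Z)$ is not Noetherian.
\end{corollary}

\section{Two invariant curves for the Wiman arrangement}\label{sec:wiman}

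Now let $G=G_{27}$. Lemma \ref{lem:RR} does not apply, so we will write down two sections of $10D$. We use the following standard facts, for which see \cite{BDHHSS} and \cite{OT}.

The basic invariants $\Phi_6,\Phi_{12},\Phi_{30}$ have the degrees indicated, and the sextic $\Phi_6=0$ contains no point of $Z$. The $45$ mirrors form one orbit. The set $Z$ consists of four orbits, of sizes $36$, $45$, $60$ and $60$. Their stabilizers in the projective group are the dihedral reflection groups of order $2k$, for $k=5,4,3,3$. The square $\Delta$ of the equation of the arrangement is an irreducible element of the invariant ring. Since $G$ is well generated, $\Delta$ is a monic cubic in $\Phi_{30}$, up to a scalar \cite[Theorem 2.4]{Be}.

The quotient of $\{\Phi_6\neq0\}\subset\P^2$ by $G$ is the affine plane with coordinates
\[
y=\Phi_{12}/\Phi_6^2,\qquad z=\Phi_{30}/\Phi_6^5 .
\]
By changing the basic invariants we may apply an affine map to $y$, rescale $z$, and add to $z$ a polynomial of degree at most two in $y$.

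The image of the arrangement is an irreducible rational curve $\Lambda$. At the image of a $k$-fold point, the basic invariants $\xi_2,\xi_k$ of the stabilizer are local coordinates, in which $\Lambda$ has the equation $\xi_k^2=\xi_2^k$. Thus $\Lambda$ has a point of type $A_4$, a tacnode and two ordinary cusps. These data determine it.

\begin{lemma}\label{lem:param}
Set $A=u^2+5u+10$ and $T=u^2+5u+40$. For suitable basic invariants, $\Lambda$ is parametrized by
\[
y=\frac{(u+1)\,T}{u},\qquad z=\frac{A^2\,(u^2-10u+40)}{5u}.
\]
The point of type $A_4$ is given by $u=2$, the tacnode by $T=0$, and the ordinary cusps by $A=0$.
\end{lemma}
\begin{proof}
We may write the equation of $\Lambda$ as $f=z^3+f_1(y)z+f_0(y)$, with $\deg f_1\leq5$ and $\deg f_0\leq7$. The total intersection number of $f$ and $f_z$ is $\deg(4f_1^3+27f_0^2)\leq15$. By Teissier's formula, the local intersection number at a point is $\mu+i-1$, where $\mu$ is the Milnor number and $i$ is the intersection number with the vertical line. So the four singular points contribute at least $5+4+3+3=15$.

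It follows that $\deg f_1=5$, that the tangents at the singular points are not vertical, and that $y$ is unramified on the rest of $\Lambda$. The Newton polygon shows that $\Lambda$ has two places at infinity. At one of them $y$ and $z$ have poles of orders $2$ and $5$. At the other, $y$ has a simple pole and $z$ has a pole of order at most $2$.

Choose the parameter $u$ so that these places are $\infty$ and $0$, and so that the point of type $A_4$ is $u=2$. As $dy$ vanishes at $u=2$, we may assume that
\[
y=u^2+(\beta-4)u+\frac{4\beta}{u},\qquad\beta\neq0 .
\]
The slope $\varphi=dz/dy$ is regular for $u\neq0,\infty$. It has a triple pole at $\infty$ and at most a simple pole at $0$. Changing $z$ by a quadratic polynomial in $y$, we may assume that $\varphi$ is a combination of $u^3$, $u^2$ and $u$. The coefficient of $u$ is zero, because $\varphi\,dy$ has no residue at $0$. A point of type $A_4$ requires $\varphi'(2)=0$. After rescaling we get $\varphi=u^3-3u^2$, and so, up to an additive constant,
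\[
z=\tfrac25u^5+\tfrac{\beta-10}4\,u^4-(\beta-4)u^3-2\beta u^2+12\beta u .
\]

The tacnode gives two distinct nonzero parameters at which $\varphi$, $y$ and $z$ agree. Let $s$ be their sum and $p$ their product. The equality for $\varphi$ reads $p=s(s-3)$. In particular $s\neq0$, and $s\neq4$ because the parameters are distinct. After division by $s-4$, the equalities for $y$ and $z$ read
\[
\beta(s+1)=-s(s-3),\qquad 2s(4s^2-21s+30)+5\beta(s^2-2s+12)=0 .
\]
Eliminating $\beta$ we find $3s(s-4)^2(s+5)=0$. Hence $s=-5$, $p=40$ and $\beta=10$, so the tacnode is given by $T=0$. The cusps are located by $dy/du=2(u-2)A/u^2$. To obtain the formulas in the statement, replace $y$ by $y+45$, and then $z$ by $z/2+20y-300$.
\end{proof}

An invariant curve of degree $90$ as in the next proposition was found in \cite{BDHHSS}, where it is the key to the computation of $\wa(Z)$. Finite generation depends on the curve of degree $72$.

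\begin{proposition}\label{pro:two curves}
Set $q=y^2-45y+540$. The invariant forms
\begin{align*}
F_{72}&=\Phi_6^{12}\,\bigl(9(21-y)z^2+54(25-y)qz+(y-45)^2q^2\bigr),\\
F_{90}&=\Phi_6^{15}\,\bigl(3z^3+30qz^2+5(y+3)q^2z+20(y-15)q^3\bigr)
\end{align*}
are sections of $72H-2E_5-4E_4-6E_3$ and of $90H-4E_4-8E_3$, respectively.
\end{proposition}
\begin{proof}
Give $y$ and $z$ the weights $2$ and $5$. The two brackets have weighted degrees $12$ and $15$, so $F_{72}$ and $F_{90}$ are polynomials. With $w=z/q$, the brackets are $q^2g_2$ and $q^3g_3$, where
\begin{align*}
g_2&=9(21-y)w^2+54(25-y)w+(y-45)^2,\\
g_3&=3(w+5)(w^2+5w-20)+5y(w+4).
\end{align*}
Set $Q=u^2+2u+16$. By Lemma \ref{lem:param}, along $\Lambda$ we have
\begin{equation}\label{eq:w}
q=\frac{A^2Q}{u^2},\qquad w=\frac{u(u^2-10u+40)}{5Q},\qquad w+5=\frac{(u+10)\,T}{5Q}.
\end{equation}
The multiplicity $v$ of an invariant function at a $k$-fold point is its weighted order in $(\xi_2,\xi_k)$, with weights $(2,k)$. We examine the three kinds of points.

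At the image of the quintuple points, $q\neq0$ and $(y,w)=(81,\frac25)$. Here $g_2$ vanishes, so $v(g_2)\geq2$.

At the tacnode, $q\neq0$ and $(y,w)=(0,-5)$. Reducing $(w+5)/y$ modulo $T$, we see that the tangent has slope $dw/dy=-\frac1{12}$. Both $g_2$ and $g_3$ vanish at this point, and their gradients in $(y,w)$ are $(-45,-540)$ and $(-5,-60)$. Both gradients annihilate the tangent $\xi_4=0$. So $g_2$ and $g_3$ lie in the ideal $(\xi_4,\xi_2^2)$, and they have multiplicity at least $4$.

Finally, let $r$ be a root of $A$. At the corresponding cusp $y=15-3r$, which is a simple root of $q$. The tangent is not vertical, so $v(q)=v(y-15+3r)=2$. By \eqref{eq:w}, $w$ tends to $r$ along $\Lambda$. Hence the curve $z=rq$ is tangent to the cusp, which gives $v(z-rq)\geq3$ and $v(w-r)\geq1$. Substituting $(y,w)=(15-3r,r)$ we obtain
\[
g_2=9(3r+10)A(r),\quad \partial_wg_2=54A(r),\quad g_3=3rA(r),\quad \partial_wg_3=9A(r),
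\]
and all four values are zero. Thus $g_2$ and $g_3$ belong to the ideal $\bigl(y-15+3r,\,(w-r)^2\bigr)$ of $\C[y,w]$. It follows that $v(q^2g_2)\geq6$ and $v(q^3g_3)\geq8$.
\end{proof}

\begin{corollary}\label{cor:wiman}
For the Wiman arrangement, $\R(Z)$ is Noetherian.
\end{corollary}
\begin{proof}
The class $D$ is nef, because $\wa(Z)=27/2$ by \cite{BDHHSS}. The form $\Delta$ is a section of $2L=90H-10E_5-8E_4-6E_3$. By Proposition \ref{pro:two curves}, both $F_{72}^5$ and $\Delta F_{90}^3$ are sections of $10D$. They are independent, since the irreducible invariant $\Delta$ has degree $90$ and cannot divide $F_{72}$. We conclude by Lemma \ref{lem:two sections} and Proposition \ref{pro:criterion}.
\end{proof}

\section{The Klein arrangement and the classification}\label{sec:klein}

Let $G=G_{24}$, with basic invariants $\Phi_4,\Phi_6,\Phi_{14}$. The quartic $\Phi_4=0$ is smooth, and the projective image of $G$ is the simple group of order $168$. The quadruple points and the triple points form one orbit each, and their pointwise stabilizers are the Weyl groups $B_2$ and $A_2$. The classification needs the nefness of $D$, conjectured in \cite{BDHHSS}, so we include a proof.

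The classes $D$, $L=21H-4E_4-3E_3$ and $D'=28H-6E_4-E_3$ form a basis of the invariant classes, and
\[
D^2=D'^2=D\cdot L=D'\cdot L=0,\qquad D\cdot D'=392,\qquad L^2=-147.
\]
By a \emph{$G$-curve} we mean the reduced $G$-orbit of an irreducible plane curve which is not a mirror, or its strict transform on $X$. Its equation is invariant, because each reflection fixes a point at which the equation does not vanish.

Our tool is the invariant vector field of degree nine
\[
\theta=\adj(\Hess\Phi_4)\,\nabla\Phi_6 .
\]
Being invariant, it is tangent to the mirrors. It is not a multiple of the Euler field $\theta_E$, since $(\Hess\Phi_4)\theta_E=3\nabla\Phi_4$ is not proportional to $\nabla\Phi_6$.

For $P\in Z$, choose coordinates in which $P=[0,0,1]$ and the stabilizer acts on $(x_0,x_1)$. This action is irreducible. Since the quartic is smooth, it follows that $\Phi_4(P)\neq0$. Write $\theta=\lambda\theta_E+\theta'$ with $\theta'(x_2)=0$, and set $\lambda_P=\lambda(P)$. By Schur's Lemma, on $x_2=1$ we have $\theta'=\mu_P(x_0\partial_0+x_1\partial_1)$ up to terms of higher order. Hence every form $F$ of degree $d$ and multiplicity $m$ at $P$ satisfies
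\begin{equation}\label{eq:local}
\theta F=(\lambda_Pd+\mu_Pm)\,F+\text{terms of order greater than } m .
\end{equation}
Moreover, the divergence of $\theta$ takes the value $11\lambda_P+2\mu_P$ at $P$. At a quadruple point, invariant forms have only terms of even order, because $-1\in B_2$.

\begin{lemma}\label{lem:tangent curves}
Let $C$ be a $G$-curve with equation $F$. If $D\cdot C\leq0$, then $F$ and $\theta F$ have no common factor.
\end{lemma}
\begin{proof}
Fix a quadruple point $P$ and a triple point $P'$. Suppose that $\mu_P=\mu_{P'}=0$. Then the $2\times2$ minors of $(\theta,\theta_E)$ are forms of degree $10$ which are singular along $Z$. Each mirror contains eight points of $Z$. By B\'ezout's Theorem the minors vanish on all the $21$ mirrors, so they are zero, which is false. Therefore the linear function
\[
\ell(dH-m_4E_4-m_3E_3)=\frac{\lambda_Pd+\mu_Pm_4}{\Phi_4(P)^2}-\frac{\lambda_{P'}d+\mu_{P'}m_3}{\Phi_4(P')^2}
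\]
is not zero.

Every invariant of degree $8$ is a multiple of $\Phi_4^2$. If $f$ is a semi-invariant form which divides $\theta f$, then $\theta f/f$ is such an invariant. By \eqref{eq:local}, $\ell$ then vanishes on the class of the strict transform of $f=0$. In particular $\ell(L)=0$. The divergence of $\theta$ is also an invariant of degree $8$, so $\ell(11H-2E_4-2E_3)=0$. Since $D'=5L-7(11H-2E_4-2E_3)$, the kernel of $\ell$ is spanned by $D'$ and $L$.

If $F$ and $\theta F$ have a common factor, then $F$ divides $\theta F$ by symmetry, and so $C=aD'+bL$. From $C\cdot L\geq0$ we get $b\leq0$, and then $a>0$ because $C\cdot H>0$. Thus $D\cdot C=392a>0$.
\end{proof}

The inequality used in the next proof is an instance of the tangency formula for foliations \cite[Chapter 2]{Br}.

\begin{proposition}\label{pro:klein nef}
For the Klein arrangement, $D$ is nef.
\end{proposition}
\begin{proof}
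Otherwise there is a $G$-curve $C=dH-m_4E_4-m_3E_3$ with $D\cdot C<0$. Let $F$ be its equation. By \eqref{eq:local}, at a point of $Z$ where $F$ has multiplicity $m$, the intersection number of $F$ and $\theta F$ is at least $m(m+1)$. Lemma \ref{lem:tangent curves} and B\'ezout's Theorem give
\[
d(d+8)\geq 21m_4(m_4+1)+28m_3(m_3+1),
\]
that is, $C^2+(8H-E)\cdot C\geq0$.

Write $C=sD-tD'+bL$. As $m_4$ is even, $D\cdot C=28d-42m_4-140m_3$ is a negative multiple of $28$. It equals $-392t$, hence $t\geq\frac1{14}$. Moreover $b\leq0$ and $d>0$, so $s>0$. Then
\[
C^2+(8H-E)\cdot C=-784st-147b^2+42s-70t\leq-14s-70t<0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{pro:klein not semiample}
For the Klein arrangement, $D$ is not semiample.
\end{proposition}
\begin{proof}
Assume that it is. Then there is a fibration $X\to\P^1$ with connected fibers of class $kD$. Here $k$ is a positive integer, because $D$ is primitive. The simple group of order $168$ does not embed in $\PGL_2(\C)$, so every fiber is $G$-stable. No fiber contains an exceptional curve $E_P$, and $L$ lies in a single fiber.

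The orbits of the components of a fiber have linearly independent classes. These classes are orthogonal to $D$, so they lie in the span of $D$ and $L$. Since $L^2<0$, the fiber containing $L$ is $aL+bC_0$ for a $G$-curve $C_0$ and positive integers $a,b$. The orbits in any other fiber are also orthogonal to $L$. Such a fiber is therefore $mC$ for a $G$-curve $C$ of class $(k/m)D$, and $m$ divides $k$. Let $m_1,\ldots,m_r\geq2$ be the multiplicities of the multiple fibers of this kind.

Let $F_0,F_1$ be the equations of two general fibers, and consider
\[
W=F_1\,\theta F_0-F_0\,\theta F_1 .
\]
Up to a scalar, $W$ does not depend on the chosen basis of the pencil. By Lemma \ref{lem:tangent curves}, a $G$-curve which has multiplicity $m$ in its fiber has multiplicity exactly $m-1$ in $W$. In particular $W\neq0$.

By \eqref{eq:local}, the form $W$ has multiplicity at least $10k+1$ at the triple points. By \eqref{eq:local} and parity, it has multiplicity at least $4k+2$ at the quadruple points. So it defines an effective divisor of class
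\[
2kD+8H-2E_4-E_3=\bigl(2k-\tfrac17\bigr)D+\tfrac47L .
\]
This divisor is orthogonal to $D$, hence it is supported on fibers. Comparing the coefficients of $D$ we get
\begin{equation}\label{eq:hurwitz}
\Bigl(1-\frac1b\Bigr)+\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr)=2-\frac1{7k}.
\end{equation}

Since each $m_i$ divides $k$, equation \eqref{eq:hurwitz} shows that $7$ divides $b$. If $r\leq1$, its left side is smaller than $2-\frac1k$, which is impossible. Thus $r\geq2$ and $\sum(1-1/m_i)<\frac87$, which forces $r=2$ and $m_1=m_2=2$. The pencil is then spanned by two squares, so its general member is reducible. This contradicts the irreducibility of the general fiber.
\end{proof}

All the cases are now available.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We go through the list in Example \ref{ex:list}. For a near-pencil, all the points of $Z$ but one are collinear. Hence $-K_X-H$ is effective and $-K_X$ is big. A smooth rational surface with big anticanonical class has a finitely generated Cox ring \cite{TVV}, so $\R(Z)$ is Noetherian. For the Fermat arrangements $\R(Z)$ is Noetherian by \cite{NS}.

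The arrangements $\M_n$ are covered by Theorem \ref{thm:monomial}. The icosahedral, Hesse, extended Hesse and Wiman arrangements are covered by Corollaries \ref{cor:easy}, \ref{cor:G26} and \ref{cor:wiman}. For the Klein arrangement, $\R(Z)$ is not Noetherian by Propositions \ref{pro:criterion}, \ref{pro:klein nef} and \ref{pro:klein not semiample}.
\end{proof}

We do not have a classification in higher rank, but the negative part of Theorem \ref{thm:monomial} extends to every dimension.

\begin{corollary}
Let $J\subset\C[x_0,\ldots,x_{r-1}]$ be the ideal of the reduced singular locus of the arrangement of $G(n,p,r)$, where $r\geq3$ and $p<n$. If $n=3$ or $n\geq5$, then $\bigoplus_mJ^{(m)}$ is not Noetherian.
\end{corollary}
\begin{proof}
Let $I$ be the ideal of the singular set of $\M_n$, and let $\mathcal O$ be the localization of $\C[x_0,\ldots,x_{r-1}]$ at $(x_0,x_1,x_2)$. Then $J^{(m)}\mathcal O=I^{(m)}\mathcal O$ for all $m$. Suppose that $\bigoplus_mJ^{(m)}$ is Noetherian. Then for $m\gg0$ the graded $\C[x_0,x_1,x_2]$-module
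\[
I^{(m)}\Big/\sum_{0<i<m}I^{(i)}I^{(m-i)}
\]
vanishes after tensoring with $\mathcal O$. The ring $\mathcal O$ is faithfully flat over the local ring of the origin of $\C^3$, so the module itself vanishes. Then $\bigoplus_mI^{(m)}$ is finitely generated, contrary to Theorem \ref{thm:monomial}.
\end{proof}

\end{document}
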